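\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem*{theorem*}{Theorem}
\newtheorem{mythm}{Theorem} \numberwithin{mythm}{section}
\newtheorem{myobs}[mythm]{Observation}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{myquest}{Question}
\newtheorem*{myclaim*}{Claim}

\newcommand{\w}{\omega}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\script}{\mathcal}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\cat}{{}^\frown}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Triangle-free graphs on $\w_1^2$]{Triangle-free graphs on $\w_1^2$ under Martin's Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hajnal proved under the Continuum Hypothesis that there is a triangle-free graph on the ordinal $\w_1^2$ without an independent set of order type $\w_1^2$. Erd\H{o}s and Hajnal asked whether Martin's Axiom and $2^{\aleph_0}=\aleph_2$ rule out such graphs, that is, whether they imply $\w_1^2\to(\w_1^2,3)^2$.

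We show that the answer is no. The relation can fail under Martin's Axiom, with the continuum any regular cardinal above $\aleph_1$. This was previously known for Martin's Axiom restricted to $\sigma$-centred partial orders.

Our graph is built, with the help of club guessing, from a binary tree with tops in which any uncountably many tops split at levels of every one of countably many kinds. We prove that such a tree can coexist with Martin's Axiom.
\end{abstract}

\maketitle

\section{The results}

A set of vertices of a graph is \emph{independent} if it spans no edge. For ordinals $\alpha$ and $\beta$, the \emph{partition relation} $\alpha\to(\beta,3)^2$ says that every triangle-free graph with vertex set $\alpha$ has an independent set of order type $\beta$. Every infinite cardinal $\alpha$ satisfies $\alpha\to(\alpha,3)^2$. Specker \cite{Specker} showed that the ordinal $\w^2$ does so too, while $\w^3$ does not. This paper is about the uncountable counterpart of his positive result, the relation
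\begin{equation}\label{star}
\w_1^2\to(\w_1^2,3)^2, \tag{$*$}
\end{equation}
where $\w_1^2$ is the ordinal product $\w_1\cdot\w_1$.

Hajnal \cite{Hajnal} proved in 1971 that \eqref{star} fails under the Continuum Hypothesis (CH). It also fails if there is a Suslin tree (Baumgartner \cite{Baum75}), if the stick principle holds (Takahashi \cite{Takahashi}), or if the dominating number is $\aleph_1$ (Larson \cite{Larson}). Each of these assumptions contradicts Martin's Axiom (MA) together with $\neg$CH. For two smaller ordinals, where CH also yields counterexamples, Martin's Axiom does reverse the situation.

\begin{theorem*}[Baumgartner, \cite{Baum89}]
Under MA+$\neg$CH, we have $\alpha\to(\alpha,3)^2$ for $\alpha=\w_1\cdot\w$ and for $\alpha=\w_1\cdot\w^2$.
\end{theorem*}

The corresponding problem for $\w_1^2$ is the following; see \cite{Golshani} for its history.

\begin{myquest}[Erd\H{o}s and Hajnal]\label{q_EH}
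Does MA together with $2^{\aleph_0}=\aleph_2$ imply $\w_1^2\to(\w_1^2,3)^2$?
\end{myquest}

Golshani \cite{Golshani} recently gave a partial answer. He showed that Hajnal's graph survives a finite support iteration of $\sigma$-centred partial orders, so that Martin's Axiom for these partial orders does not imply \eqref{star}. Our main result answers Question~\ref{q_EH} in full.

\begin{mythm}\label{main}
Assume GCH and $\diamondsuit$, and let $\kappa\geq\aleph_2$ be regular. Then there is a ccc forcing extension in which MA holds, $2^{\aleph_0}=\kappa$, and $\w_1^2\not\to(\w_1^2,3)^2$.
\end{mythm}

The hypotheses hold in the constructible universe. So if ZFC is consistent, the answer to Question~\ref{q_EH} is negative.

Our construction shares some features with the approach of Bowler, Geschke and Pitz \cite{BGP} to forbidden minors for normal spanning trees. They work with \emph{binary trees with tops}, which are given by $\aleph_1$ many branches of the binary tree. Under MA, they handle these through finite approximations, in which a single level of the tree separates the branches chosen so far. We shall use a binary tree with tops as the skeleton of our graph, with one copy of $\w_1$ attached to each top. The level at which two tops separate determines the rule for the edges between their copies of $\w_1$. In any triangle, two of the three edges then obey the same rule, and this will prevent the third edge.

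For the graph to have no large independent set, every rule has to be applied within every uncountable set of tops. We call a set of branches with this property \emph{rich}; precise definitions are in Section~\ref{sec2}. The proof of Theorem~\ref{main} now falls into two parts.

\begin{mythm}\label{thm_graph}
If there are a rich set and a club guessing ladder system on $\w_1$, then $\w_1^2\not\to(\w_1^2,3)^2$.
\end{mythm}

\begin{mythm}\label{thm_MA}
Assume GCH, and let $X$ be a rich set. Then there is a ccc forcing extension in which MA holds, $2^{\aleph_0}=\aleph_2$, and $X$ is still rich.
\end{mythm}

Theorem~\ref{thm_graph} is proved in Section~\ref{sec_graph}. The individual rules are variants of Specker's graph on $\w^3$. Two further ideas are taken from Lambie-Hanson's graphs with slowly growing chromatic numbers \cite{LH}: club guessing lets one interleave initial segments of ladders at will, and an edge of high index can be made to respect conditions for all lower indices.

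Theorem~\ref{thm_MA} is proved in Section~\ref{sec_MA}, using finite approximations and separating levels. It follows the method of Avraham and Shelah \cite{AS}, developed further by Abraham, Rubin and Shelah \cite{ARS}, of dealing with a harmful ccc partial order by adding an uncountable antichain to it. In Section~\ref{sec_more} we enlarge the continuum and discuss the limits of the construction. We do not decide whether \eqref{star} is consistent at all.

\section{Subsets of $\w_1^2$, and binary trees with tops}\label{sec2}

We identify $\w_1^2$ with $\w_1\times\w_1$, ordered lexicographically. For $W\subset\w_1\times\w_1$ and $a<\w_1$, the set $W_a=\{b\colon (a,b)\in W\}$ is the $a$th \emph{column} of $W$. Call $W$ \emph{large} if uncountably many of its columns are uncountable.

\begin{myobs}\label{obs_large}
Every subset of $\w_1\times\w_1$ of order type $\w_1^2$ is large.
\end{myobs}

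\begin{proof}
Suppose that $\alpha<\w_1$ and that $W_a$ is countable for all $a\geq\alpha$. The columns before $\alpha$ contribute order type at most $\w_1\cdot\alpha$, and the others at most $\w_1$. So $W$ has order type at most $\w_1\cdot(\alpha+1)<\w_1^2$.
\end{proof}

\subsection*{Rich sets of branches}
The branches of the binary tree $2^{<\w}$ are identified with the points of $2^\w$, and we write $[\tau]$ for the set of branches through a node $\tau$. For distinct $x,y\in2^\w$, let $\Delta(x,y)$ be the least $n$ with $x(n)\neq y(n)$. We write $x\lex y$ if $x(n)<y(n)$ for this $n$. A level $N$ \emph{separates} a set of branches if their restrictions to $N$ are distinct.

For $n<\w$, let $\ell(n)$ be the largest $j$ such that $2^j$ divides $n+1$. All we need is that $\ell(n)\leq n$, and that $\ell$ takes every value infinitely often.
\begin{itemize}
\item The \emph{label} of two distinct branches $x,y$ is $\lambda(x,y)=\ell(\Delta(x,y))$.
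\item A set $Y\subset2^\w$ \emph{omits} $j$ if no two of its elements have label $j$.
\item A set $X\subset 2^\w$ of size $\aleph_1$ is \emph{rich} if no uncountable subset of $X$ omits any $j<\w$.
\end{itemize}
If level $N$ separates $\{x,y\}$, then $\lambda(x,y)$ depends only on $x\rest N$ and $y\rest N$. In particular, if $Y$ omits $j$, then so does its closure.

\begin{myobs}\label{obs_luzin}
Under CH, there is a rich set.
\end{myobs}

\begin{proof}
Under CH there is a Luzin set, that is, an uncountable subset of $2^\w$ meeting every nowhere dense set in a countable set. So it suffices to see that a somewhere dense set $Y$ omits no label $j$. Choose a node $\tau$ with $\ell(|\tau|)=j$ such that $Y$ is dense in $[\tau]$. Then a point of $Y\cap[\tau\cat0]$ and a point of $Y\cap[\tau\cat1]$ have label $j$.
\end{proof}

\begin{mylem}\label{lem_split}
Let $Y$ be an uncountable subset of a rich set, and let $j<\w$. Then there is a node $\tau$ with $\ell(|\tau|)=j$ such that both $Y\cap[\tau\cat0]$ and $Y\cap[\tau\cat1]$ are uncountable.
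\end{mylem}

\begin{proof}
Delete from $Y$ all sets of the form $Y\cap[\sigma]$ that are countable. What remains is uncountable, so it contains two points with label $j$. Let $\tau$ be their longest common initial segment.
\end{proof}

\subsection*{Club guessing}
A \emph{ladder system} assigns to every non-zero limit ordinal $\delta<\w_1$ a cofinal subset $C_\delta=\{C_\delta(1)<C_\delta(2)<\cdots\}$ of $\delta$ of order type $\w$. It is \emph{club guessing} if for every club $E\subset\w_1$ there is some $\delta$ with $C_\delta\subset E$.

We use two standard facts. First, $\diamondsuit$ gives a club guessing ladder system: choose $C_\delta$ inside the $\delta$th term of a $\diamondsuit$-sequence whenever that term is cofinal in $\delta$. Second, such a system remains club guessing in every ccc extension, because every club of the extension contains a club of the ground model. For these, and for general background on forcing and elementary submodels, see \cite{Kunen}.

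\section{Finding a triangle-free graph}\label{sec_graph}

This section contains the proof of Theorem~\ref{thm_graph}. We first describe two ways in which finite sequences can interleave. Let $p=(p_1,\dots,p_{2s})$ and $q=(q_1,\dots,q_{2s})$ be strictly increasing sequences of ordinals.
\begin{itemize}
\item We say that $p$ \emph{leads} $q$ if
\[p_s<q_1<p_{s+1}<q_2<\cdots<p_{2s-1}<q_s<p_{2s}.\]
\item We say that $p$ and $q$ are \emph{parallel} if there are indices $t_1<\cdots<t_s$ such that
\[\max\{p_{t_m},q_{t_m}\}<\min\{p_{t_{m+1}},q_{t_{m+1}}\}\quad\text{for all }1\leq m<s.\]
\end{itemize}

\begin{mylem}\label{lem_parallel}
If some sequence $w$ leads both $p$ and $q$, or if both $p$ and $q$ lead $w$, then $p$ and $q$ are parallel.
\end{mylem}

\begin{proof}
Let $1\leq t<s$. In the first case we have $p_t,q_t<w_{s+t}<p_{t+1},q_{t+1}$, so the indices $1,\dots,s$ are as required. In the second case we have $p_{s+t},q_{s+t}<w_{t+1}<p_{s+t+1},q_{s+t+1}$, and we can use $s+1,\dots,2s$.
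\end{proof}

Now fix a rich set $\{r_a\colon a<\w_1\}$, enumerated without repetition, and a club guessing ladder system $\langle C_\delta\rangle$. For every $b<\w_1$ fix an injection $e_b\colon b+1\to\w$, and put
\[s_j=5^{j+1}\qquad(j<\w).\]

Let $v=(a,b)\in\w_1\times\w_1$ and $j<\w$. If there is a non-zero limit ordinal $\delta\leq b$ with $e_b(\delta)=j$ and $C_\delta(1)>a$, then this $\delta$ is unique, and we set
\[v^j=\bigl(C_\delta(1),\dots,C_\delta(2s_j)\bigr).\]
Otherwise, $v^j$ is undefined. We write $v^j(t)$ for the $t$th entry of $v^j$. Note that all entries are greater than $a$.

Our graph $G$ has vertex set $\w_1\times\w_1$, and no edges inside a column. Given $x=(a,b)$ and $y=(a',b')$ with $r_a\lex r_{a'}$, let $n=\Delta(r_a,r_{a'})$ and $j=\ell(n)$. We make $x$ and $y$ adjacent if and only if
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $x^j$ and $y^j$ are defined, and $x^j$ leads $y^j$, and
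\item\label{E2} there is no $i\leq n$ for which $x^i$ and $y^i$ are defined and parallel.
\end{enumerate}

\begin{mylem}\label{lem_trianglefree}
The graph $G$ is triangle-free.
\end{mylem}

\begin{proof}
Suppose that $x,y,z$ form a triangle. They lie in distinct columns, and we may assume that the branches $r,r',r''$ attached to these columns satisfy $r\lex r'\lex r''$. The branch $r'$ has value $1$ at $\Delta(r,r')$ and value $0$ at $\Delta(r',r'')$, so these two numbers differ. The smaller one, say $n$, equals $\Delta(r,r'')$. Let $j=\ell(n)\leq n$.

If $n=\Delta(r,r')$, then $x^j$ leads both $y^j$ and $z^j$ by \ref{E1}. So $y^j$ and $z^j$ are parallel by Lemma~\ref{lem_parallel}. As $j<\Delta(r',r'')$, the edge $yz$ violates \ref{E2}. If $n=\Delta(r',r'')$, then both $x^j$ and $y^j$ lead $z^j$. So they are parallel, and as $j<\Delta(r,r')$, the edge $xy$ violates \ref{E2}.
\end{proof}

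To find edges, we have to take care of all the sequences mentioned in \ref{E2} at once. The \emph{$n$-profile} of a vertex $v$ is the function $(i,t)\mapsto v^i(t)$ with the finite domain
\[\{(i,t)\colon i\leq n,\ v^i\text{ is defined, and }1\leq t\leq 2s_i\}.\]
The plan is to cut the profiles of two vertices into blocks that can be moved upwards one after the other. The number of blocks will depend on the label $j$, but not on $n$. Then for $i>j$ there will be too few blocks for $x^i$ and $y^i$ to be parallel. The finitely many $i\leq j$ can be dealt with in advance, by the pigeonhole principle.

\begin{mylem}\label{lem_edge}
Every large set $W$ spans an edge of $G$.
\end{mylem}

\begin{proof}
Let $A$ be the uncountable set of all $a$ for which $W_a$ is uncountable. For each $a\in A$, choose a continuous $\in$-chain $\langle N^a_\xi\colon\xi<\w_1\rangle$ of countable elementary submodels of $H(\w_2)$ such that $N^a_0$ contains $a$, $W_a$, $\langle C_\delta\rangle$ and $\langle e_b\colon b<\w_1\rangle$. The set $E_a=\{N^a_\xi\cap\w_1\colon\xi<\w_1\}$ is a club, and all its elements are greater than $a$. Choose $\delta$ with $C_\delta\subset E_a$, and then $b\in W_a$ with $b\geq\delta$. Put $v_a=(a,b)$ and $j(a)=e_b(\delta)$. Then $v_a^{j(a)}$ is defined, and its entries lie in $E_a$.

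After shrinking $A$, we may assume that $j(a)=j$ for all $a\in A$. Let $s=s_j$, and write
\[v_a^j=(\gamma^a_1,\dots,\gamma^a_{2s}).\]
For $\xi<\w_1$, let $\beta_a(\xi)\in\{0,\dots,2s\}$ be the number of $k$ with $\gamma^a_k\leq\xi$. In particular, $\beta_a(\gamma^a_k)=k$. Shrinking $A$ once more, and keeping it uncountable, we may assume that
\begin{equation}\label{homog}
\parbox{0.8\textwidth}{for each $i\leq j$, either $v_a^i$ is undefined for all $a\in A$, or it is defined for all $a\in A$ and the numbers $\beta_a(v_a^i(t))$, for $1\leq t\leq 2s_i$, do not depend on $a$.} \tag{$\dagger$}
\end{equation}

Apply Lemma~\ref{lem_split} to $\{r_a\colon a\in A\}$ and $j$. We obtain a node $\tau$ of some length $n$, where $\ell(n)=j$ and hence $j\leq n$. Since both sides of $\tau$ are uncountable, we can pick $a,a'\in A$ such that
\[r_a\in[\tau\cat0],\qquad r_{a'}\in[\tau\cat1]\qquad\text{and}\qquad a'>\gamma^a_1.\]
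We will find an edge between the columns $a$ and $a'$ of $W$.

For $c\in\{a,a'\}$, let $g_c$ be the $n$-profile of $v_c$. Partition its domain into the sets
\[D^c_k=\{d\colon\beta_c(g_c(d))=k\}\qquad(0\leq k\leq2s),\]
and put $D^c_{\leq k}=D^c_0\cup\dots\cup D^c_k$. Note that $(j,k)\in D^c_k$ for $1\leq k\leq 2s$. By downward recursion on $k$, we define sets $\script{G}^c_k$ of functions from $D^c_{\leq k}$ to $\w_1$:
\begin{itemize}
\item $\script{G}^c_{2s}$ consists of the $n$-profiles of those vertices $(c,b)\in W$ whose $n$-profile has the same domain as $g_c$.
\item For $k<2s$, a function belongs to $\script{G}^c_k$ if for every $\alpha<\w_1$ it has an extension in $\script{G}^c_{k+1}$ all of whose values on $D^c_{k+1}$ exceed $\alpha$.
\end{itemize}

\begin{myclaim*}
For every $k\leq 2s$, the restriction $g_c\rest D^c_{\leq k}$ belongs to $\script{G}^c_k$.
\end{myclaim*}

This is clear for $k=2s$. Let $k<2s$, and assume the claim for $k+1$. Take the model $N=N^c_\xi$ with $N\cap\w_1=\gamma^c_{k+1}$. The set $\script{G}^c_{k+1}$ lies in $N$, as it is defined from elements of $N^c_0$ and finitely many integers. The finite function $g_c\rest D^c_{\leq k}$ lies in $N$ as well, since its values are below $\gamma^c_{k+1}$. If it did not belong to $\script{G}^c_k$, then by elementarity some $\alpha\in N\cap\w_1$ would witness this. But its extension $g_c\rest D^c_{\leq k+1}$ is in $\script{G}^c_{k+1}$, and takes only values $\geq\gamma^c_{k+1}>\alpha$ on $D^c_{k+1}$. This proves the claim.

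\medskip

We now build a member of $\script{G}^a_{2s}$ and a member of $\script{G}^{a'}_{2s}$, starting from $g_a\rest D^a_0$ and $g_{a'}\rest D^{a'}_0$ and extending by one set $D^c_k$ at a time. Write $I_k$ for the set of values that the first function takes on $D^a_k$, and $J_k$ for the set of values that the second takes on $D^{a'}_k$. We call these $4s+2$ sets \emph{blocks}; $I_0$ and $J_0$ may be empty. All elements of $I_0$ are below $\gamma^a_1<a'$, and all elements of $J_0$ are above $a'$. By the claim and the definition of the sets $\script{G}^c_k$, each further block can be chosen above all blocks chosen before it. So we can arrange that the blocks come in the order
\begin{multline*}
I_0<J_0<I_1<\cdots<I_s<J_1<I_{s+1}<J_2<\cdots\\
\cdots<I_{2s-1}<J_s<I_{2s}<J_{s+1}<\cdots<J_{2s}.
\end{multline*}
The two functions we obtain are the $n$-profiles of vertices $x,y\in W$, in columns $a$ and $a'$ respectively.

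\begin{myclaim*}
The vertices $x$ and $y$ are adjacent.
\end{myclaim*}

We have $r_a\lex r_{a'}$ and $\Delta(r_a,r_{a'})=n$. Since $x^j(k)\in I_k$ and $y^j(k)\in J_k$ for $1\leq k\leq2s$, the sequence $x^j$ leads $y^j$. This is \ref{E1}. For \ref{E2}, suppose that $i\leq n$ and that $x^i$ and $y^i$ are defined and parallel, as witnessed by $t_1<\dots<t_{s_i}$.

Assume first that $i>j$. The sequence
\[x^i(t_1)<y^i(t_2)<x^i(t_3)<y^i(t_4)<\cdots\]
has $s_i$ terms and alternates between $I$-blocks and $J$-blocks. As it is increasing, its terms lie in distinct blocks. Hence $s_i\leq4s+2$, whereas $s_i\geq5s>4s+2$.

Now assume that $i\leq j$. By \eqref{homog}, there are numbers $k_m\leq 2s$ such that both $x^i(t_m)\in I_{k_m}$ and $y^i(t_m)\in J_{k_m}$. Since $y^i(t_m)<x^i(t_{m+1})$, the block $J_{k_m}$ comes before $I_{k_{m+1}}$. In our order, $J_k$ comes before $I_{k'}$ only if $k'\geq1$; and if $k\geq1$, then only if $k'\geq k+s$. As $s_i\geq4$, we get in turn $k_2\geq1$, $k_3\geq s+1$ and $k_4\geq2s+1$. This contradiction establishes the claim, and with it the lemma.
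\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_graph}]
The graph $G$ is triangle-free by Lemma~\ref{lem_trianglefree}. By Observation~\ref{obs_large} and Lemma~\ref{lem_edge}, it has no independent set of order type $\w_1^2$.
\end{proof}

\section{Rich sets under Martin's Axiom}\label{sec_MA}

A ccc partial order may well add an uncountable subset of a rich set that omits a label. In this section we show that any such partial order can be deprived of its chain condition, without harming the rich set.

Our first lemma says that under CH, richness extends from single branches to tuples, provided that the entries of each tuple are sufficiently spread out. Its proof is the duplication argument of \cite{AS,ARS}, adapted to labels.

\begin{mylem}\label{lem_tuples}
Assume CH, and let $X$ be rich. Then there is a function $\rho\colon X\to\w_1$ with countable fibres which has the following property. Let $k\geq 1$, and let $Z\subset X^k$ be an uncountable set of pairwise disjoint tuples such that $\rho$ takes $k$ distinct values on each of them. Then for all $j_1,\dots,j_k<\w$ there are distinct $u,v\in Z$ with $\lambda(u_i,v_i)=j_i$ for all $i$.
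\end{mylem}

\begin{proof}
By CH, there is a continuous $\in$-chain $\langle M_\alpha\colon\alpha<\w_1\rangle$ of countable elementary submodels of $H(\w_2)$ with $X\in M_0$, whose union contains every point and every closed subset of every space $(2^\w)^k$. Let $\rho(x)$ be the least $\alpha$ with $x\in M_\alpha$. The fibres of $\rho$ are countable, and by continuity $\rho(x)$ is $0$ or a successor.

\begin{myclaim*}
Let $F\subset(2^\w)^k$ be closed with $F\in M_\gamma$, and suppose that $F$ contains a tuple $(x_1,\dots,x_k)\in X^k$ with $\gamma<\rho(x_1)<\dots<\rho(x_k)$. Then for all $j_1,\dots,j_k$ there are $u,v\in F$ such that $u_i\neq v_i$ and $\lambda(u_i,v_i)=j_i$ for all $i$.
\end{myclaim*}

We use induction on $k$, the case $k=0$ being trivial. Let $\rho(x_k)=\alpha+1$. The model $M_\alpha$ contains $F$ and $x_1,\dots,x_{k-1}$, and hence the set
\[Y=\{y\in X\colon(x_1,\dots,x_{k-1},y)\in F\}.\]
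Since $x_k\in Y\setminus M_\alpha$, this set is uncountable. As $X$ is rich, there is a node $\tau$ with $\ell(|\tau|)=j_k$ such that $Y$ meets both $[\tau\cat0]$ and $[\tau\cat1]$. Consider
\[F'=\{w\in(2^\w)^{k-1}\colon F\text{ meets both }\{w\}\times[\tau\cat0]\text{ and }\{w\}\times[\tau\cat1]\}.\]
By compactness, $F'$ is closed. It belongs to $M_\gamma$ and contains $(x_1,\dots,x_{k-1})$. So the induction hypothesis gives $u',v'\in F'$ with labels $j_1,\dots,j_{k-1}$. Extend $u'$ to a member of $F$ by a point of $[\tau\cat0]$, and $v'$ by a point of $[\tau\cat1]$. This proves the claim.

\medskip

Now let $Z$ be as in the lemma, let $F$ be its closure, and choose $\gamma$ with $F\in M_\gamma$. As the tuples in $Z$ are disjoint, one of them has no entry in $M_\gamma$. After permuting the coordinates, we may assume that $\rho$ increases along this tuple. The claim yields $u,v\in F$ with the prescribed labels. These labels depend only on finite initial segments of the entries, so two members of $Z$ sufficiently close to $u$ and $v$ are as desired.
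\end{proof}

\begin{mylem}\label{lem_spoil}
Assume CH, and let $X$ be rich. Let $\mathbb{Q}$ be a ccc partial order in which some condition forces that $X$ is not rich. Then there is a ccc partial order $\mathbb{S}$ of size $\aleph_1$ which forces that $X$ is rich and that $\mathbb{Q}$ has an uncountable antichain.
\end{mylem}

\begin{proof}
Let $\rho$ be as in Lemma~\ref{lem_tuples}. Choose $q\in\mathbb{Q}$, $j<\w$ and a name $\dot Y$ such that $q$ forces $\dot Y$ to be an uncountable subset of $X$ omitting $j$. Since $\rho$ has countable fibres, we can pick, by recursion on $\alpha<\w_1$, conditions $q_\alpha\leq q$ and points $x^0_\alpha,x^1_\alpha\in X$ such that
\begin{itemize}
\item $q_\alpha$ forces $x^0_\alpha,x^1_\alpha\in\dot Y$, and
\item the ordinals $\rho(x^i_\alpha)$, for $\alpha<\w_1$ and $i<2$, are pairwise distinct.
\end{itemize}
Say that distinct ordinals $\alpha,\beta<\w_1$ \emph{clash} if $\lambda(x^i_\alpha,x^i_\beta)=j$ for at least one $i<2$. In this case $q_\alpha$ and $q_\beta$ are incompatible, because $\dot Y$ is forced to omit $j$. Let $\mathbb{S}_0$ be the set of all finite sets of pairwise clashing ordinals, ordered by reverse inclusion.

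\begin{myclaim*}
Let $p_\xi\in\mathbb{S}_0$ and pairwise distinct $z_\xi\in X$ be given for $\xi<\w_1$, and let $m<\w$. Then there are $\xi\neq\eta$ such that $p_\xi\cup p_\eta\in\mathbb{S}_0$ and $\lambda(z_\xi,z_\eta)=m$.
\end{myclaim*}

By the $\Delta$-System Lemma, we may assume that the $p_\xi$ form a $\Delta$-system with root $R$, and that
\[p_\xi\setminus R=\{\alpha(\xi,1),\dots,\alpha(\xi,k)\}\]
has the same size $k\geq 0$ for all $\xi$. For each $\xi$, some level $N$ separates the $2k$ branches $x^i_{\alpha(\xi,t)}$. We may assume that neither $N$ nor the restrictions $x^i_{\alpha(\xi,t)}\rest N$ depend on $\xi$. For $t\neq t'$ and any $\xi,\eta$, we then have
\[\lambda\bigl(x^i_{\alpha(\xi,t)},x^i_{\alpha(\eta,t')}\bigr)=\lambda\bigl(x^i_{\alpha(\xi,t)},x^i_{\alpha(\xi,t')}\bigr)\qquad(i<2).\]
Hence $\alpha(\xi,t)$ and $\alpha(\eta,t')$ clash. So $p_\xi\cup p_\eta$ is a condition as soon as $\alpha(\xi,t)$ and $\alpha(\eta,t)$ clash for every $t$.

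For each $\xi$, at most one of the points $x^i_{\alpha(\xi,t)}$ has the same $\rho$-value as $z_\xi$. So there is an $i<2$ such that $\rho$ takes $k+1$ distinct values on the tuple
\[\bigl(x^i_{\alpha(\xi,1)},\dots,x^i_{\alpha(\xi,k)},z_\xi\bigr).\]
We may assume that $i$ does not depend on $\xi$. Every point of $X$ occurs in at most two of these tuples, so uncountably many of them are pairwise disjoint. Applying Lemma~\ref{lem_tuples} with the labels $j,\dots,j,m$ now proves the claim.

\medskip

The claim shows that $\mathbb{S}_0$ is ccc. It also shows that $\mathbb{S}_0$ keeps $X$ rich. Indeed, suppose that $p$ forces $\dot Z$ to be an uncountable subset of $X$ omitting $m$. Choose distinct $z_\xi\in X$ and conditions $p_\xi\leq p$ forcing $z_\xi\in\dot Z$, for $\xi<\w_1$. For $\xi$ and $\eta$ as in the claim, $p_\xi\cup p_\eta$ forces that $\dot Z$ contains two points with label $m$, a contradiction.

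Finally, let $\dot U$ name the union of the generic filter. If $\dot U$ were forced to be countable, then by the ccc it would be forced to be a subset of some fixed $\gamma<\w_1$. This is impossible, as $\{\gamma\}$ is a condition. So some $p\in\mathbb{S}_0$ forces that $\dot U$ is uncountable, and thus that $\{q_\alpha\colon\alpha\in\dot U\}$ is an uncountable antichain in $\mathbb{Q}$. Let $\mathbb{S}$ be the part of $\mathbb{S}_0$ below $p$.
\end{proof}

\begin{mylem}\label{lem_limit}
Let $\theta$ be a limit ordinal, and let $\langle\mathbb{P}_\alpha\colon\alpha\leq\theta\rangle$ be a finite support iteration of ccc partial orders. If $\mathbb{P}_\alpha$ forces that $X$ is rich for every $\alpha<\theta$, then so does $\mathbb{P}_\theta$.
\end{mylem}

\begin{proof}
Let $H$ be $\mathbb{P}_\theta$-generic, and write $H_\alpha=H\cap\mathbb{P}_\alpha$. Suppose that $V[H]$ contains an uncountable $Y\subset X$ omitting $j$, and let $\dot Y$ be a name for it.

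If $\theta$ has countable cofinality, consider for $\alpha<\theta$ the set $Y_\alpha$ of all $x\in X$ such that some $p\in H_\alpha$ forces $x\in\dot Y$ in $\mathbb{P}_\theta$. These sets increase with $\alpha$, and their union is $Y$. So some $Y_\alpha$ is uncountable. It omits $j$ and lies in $V[H_\alpha]$, contrary to our assumption.

If $\theta$ has uncountable cofinality, then by the ccc the countable tree $T=\{y\rest n\colon y\in Y,\ n<\w\}$ lies in some $V[H_\alpha]$ with $\alpha<\theta$. So does the set of all $x\in X$ that are branches of $T$. This set contains $Y$ and is contained in the closure of $Y$. Hence it is uncountable and omits $j$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_MA}]
We define a finite support iteration $\langle\mathbb{P}_\alpha\colon\alpha\leq\w_2\rangle$ of ccc partial orders of size at most $\aleph_1$, such that every $\mathbb{P}_\alpha$ keeps $X$ rich. For $\alpha<\w_2$, the order $\mathbb{P}_\alpha$ will have a dense subset of size at most $\aleph_1$, so CH holds at every intermediate stage. Using $2^{\aleph_1}=\aleph_2$, fix the usual bookkeeping, which presents a partial order $\mathbb{Q}_\alpha$ at each stage $\alpha$, in such a way that every partial order on a subset of $\w_1$ in the final model is presented at cofinally many stages. At stage $\alpha$ we act as follows.
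\begin{enumerate}
\item If $\mathbb{Q}_\alpha$ is not ccc, we force trivially.
\item If $\mathbb{Q}_\alpha$ is ccc and forces that $X$ is rich, we force with $\mathbb{Q}_\alpha$.
\item Otherwise, we force with the order $\mathbb{S}$ that Lemma~\ref{lem_spoil} provides for $\mathbb{Q}_\alpha$.
\end{enumerate}
By Lemmas~\ref{lem_spoil} and~\ref{lem_limit}, the set $X$ is rich at all stages, including the last.

In the final model, let $\mathbb{Q}$ be a ccc partial order on a subset of $\w_1$, and let $\script{D}$ be a family of $\aleph_1$ many dense subsets of $\mathbb{Q}$. There is a stage $\alpha$ by which $\script{D}$ has appeared, and at which $\mathbb{Q}_\alpha=\mathbb{Q}$. In cases (1) and (3), the order $\mathbb{Q}$ would have an uncountable antichain after this stage, and hence in the final model. So case (2) applied, and we added a filter meeting all members of $\script{D}$.

Since it suffices to verify MA$(\aleph_1)$ for partial orders of size at most $\aleph_1$ \cite{Kunen}, this axiom holds. In particular $2^{\aleph_0}\geq\aleph_2$, and counting names gives $2^{\aleph_0}\leq\aleph_2$. Thus, MA holds.
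\end{proof}

\section{More on rich sets}\label{sec_more}

Once Martin's Axiom holds, a rich set needs no further protection. Golshani \cite{Golshani} proved the analogous statement for arbitrary counterexamples to \eqref{star}.

\begin{myobs}\label{obs_K}
Under MA$(\aleph_1)$, a rich set remains rich in every ccc extension.
\end{myobs}

\begin{proof}
Let $X$ be rich, and suppose that a condition $q$ in a ccc partial order forces $\dot Y$ to be an uncountable subset of $X$ omitting $j$. For $\alpha<\w_1$, choose distinct $x_\alpha\in X$ and conditions $q_\alpha\leq q$ forcing $x_\alpha\in\dot Y$. Under MA$(\aleph_1)$, every ccc partial order has Knaster's property \cite{Kunen}, so uncountably many of the $q_\alpha$ are pairwise compatible. The corresponding points $x_\alpha$ form an uncountable subset of $X$ omitting $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
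The ground model contains a club guessing ladder system by $\diamondsuit$, and a rich set $X$ by Observation~\ref{obs_luzin}. First pass to the extension from Theorem~\ref{thm_MA}. It was obtained from a model of GCH by a ccc partial order with a dense subset of size $\aleph_2$, so it satisfies $2^{<\kappa}=\kappa$. By the theorem of Solovay and Tennenbaum (see \cite[Chapter~V]{Kunen}), it therefore has a further ccc extension in which MA holds and $2^{\aleph_0}=\kappa$.

There, $X$ is rich by Observation~\ref{obs_K}. Our ladder system is still club guessing, since the two steps together form a ccc extension. Now Theorem~\ref{thm_graph} gives $\w_1^2\not\to(\w_1^2,3)^2$.
\end{proof}

A word of caution for readers comparing our results with \cite{BGP}. Lemma~4.3 in the arXiv version of that paper states that under MA+$\neg$CH, all full $\aleph_1$-dense binary trees with tops are isomorphic. This would leave no room for $\aleph_1$-dense rich sets. However, such an isomorphism has to preserve $\Delta$, and so the lemma fails as formulated. Indeed, ZFC provides one $\aleph_1$-dense set that is a countable union of sets on which $\Delta$ is always even, and another that is a countable union of sets on which $\Delta$ is always odd. None of our proofs relies on a statement from \cite{BGP}.

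Finally, the existence of rich sets is independent of MA+$\neg$CH. The open colouring axiom of \cite{ARS}, which is consistent with MA+$\neg$CH and follows from the Proper Forcing Axiom, gives an uncountable homogeneous set for every continuous $2$-colouring of the pairs of a set of $\aleph_1$ reals. If we colour pairs according to whether their label is $0$, then a homogeneous set omits $0$ or $1$. So under this axiom there are no rich sets, and our construction leaves the following problem open.

\begin{myquest}[Baumgartner; see \cite{Golshani}]
Does the Proper Forcing Axiom imply $\w_1^2\to(\w_1^2,3)^2$?
\end{myquest}

\end{document}
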